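\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fkd}{\mathfrak{d}}
\newcommand{\fkl}{\mathfrak{l}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkq}{\mathfrak{q}}
\newcommand{\fkQ}{\mathfrak{Q}}
\newcommand{\fkr}{\mathfrak{r}}
\newcommand{\ov}{\overline}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}[subsubsection]{Theorem}
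\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{subsection}

\title{Kudla--Rapoport divisors at split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a point of a unitary Shimura variety of signature $(n-1,1)$, $n\geq 3$, meets the Kudla--Rapoport divisors at infinitely many \emph{split} primes, provided that its reductions at two primes satisfy explicit conditions. This gives geometrically simple abelian varieties of every dimension $n\geq 3$ that acquire an ordinary CM elliptic factor modulo infinitely many primes. It applies to $100\%$ of Picard curves over $\BQ(\sqrt{-3})$. The proof combines Hecke translates of one rational function, a counting argument near a Newton stratum, and $p$-adic linear forms in logarithms.
\end{abstract}

\maketitle
\tableofcontents

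\section{Introduction}

\subsection{Background}
The divisors $\CZ(m)$ of Kudla and Rapoport \cite{KR11,KR14} are the loci on an integral unitary Shimura variety where the abelian variety receives a homomorphism of norm $m$ from a CM abelian variety. Their intersections with a \emph{special} arithmetic $1$-cycle are the subject of the Kudla--Rapoport conjecture, proved by C.~Li and W.~Zhang \cite{LZ22} at hyperspecial level and by Luo \cite{Luo25} at unramified maximal parahoric level. The nonsingular terms of these intersections are supported in the basic locus, over the primes that do not split in the CM extension. Split primes contribute nothing.

Much less is known when the $1$-cycle is given by an arbitrary abelian variety $A$ over a number field. The intersection then records the \emph{exceptional} primes, at which $A$ acquires a CM factor. Building on work of Charles \cite{Cha18} and Shankar--Tang \cite{ST20}, Shankar, Shankar, Tang and Tayou \cite[Corollary 1.7]{SSTT22} proved that there are infinitely many exceptional primes when the CM field is imaginary quadratic. Tayou \cite{Tay25} removed their good reduction hypothesis. These proofs compare a global height with its local terms. They do not say where the exceptional primes lie, and they leave open the possibility that almost all of them are inert, as happens for special cycles.

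Locating exceptional primes is already a classical problem for $n=2$. If $A$ is obtained from an elliptic curve by tensoring with an imaginary quadratic order, the inert exceptional primes are supersingular primes. Elkies \cite{Elk87} proved that an elliptic curve over $\BQ$ has infinitely many supersingular primes. The split exceptional primes are those with a prescribed Frobenius field, whose infinitude is predicted by Lang and Trotter \cite{LT76}. Charles \cite[Corollary 1.2]{Cha18} obtains an alternative between the two statements.

We prove the infinitude of split exceptional primes in every dimension $n\geq 3$, under conditions at two primes. We know of no earlier example of a geometrically simple $A$ with $n\geq 3$ for which this was established.

\subsection{Split exceptional primes}\label{sec:main}
Let $F$ be an imaginary quadratic field and let $k\supset F$ be a number field. Let $E$ be an elliptic curve over $k$ with complex multiplication by $O_F$. Let $(A,\iota,\lambda)$ be a polarized abelian variety of dimension $n$ over $k$ with an action of $O_F$, on which the Rosati involution is complex conjugation. We assume that the signature is $(n-1,1)$: the character of $O_F$ on $\Lie E$ occurs $n-1$ times in $\Lie A$.

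For a place $w$ of good reduction, write $E_w$ and $A_w$ for the geometric special fibers, and put
$$
\rho(w)=\rk_{O_F}\Hom_{O_F}(E_w,A_w).
$$
We call $w$ \emph{exceptional} if $\rho(w)>0$, and \emph{split} if its residue characteristic splits in $F$. At a split exceptional place, $E_w$ is ordinary and is an isogeny factor of $A_w$. Let $N_A(X)$ be the number of rational primes $\leq X$ that lie below a split exceptional place.

\begin{theorem}\label{thm:A}
Let $n\geq 3$. Let $p$ and $q$ be odd primes, unramified in $F$ and prime to $\deg\lambda$, above which $A$ and $E$ have good reduction. Suppose that:
\begin{enumerate}
\item at every place $w\mid q$, the abelian varieties $A_w$ and $E_w$ have no Newton slope in common;
\item $p=\fkp\ov\fkp$ splits in $F$, with $\max_{w\mid\fkp}\rho(w)=1$ and $\max_{w\mid\ov\fkp}\rho(w)=0$.
\end{enumerate}
Then $A$ has infinitely many split exceptional places. More precisely,
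$$N_A(X)\gg\log\log\log X\qquad(X\to\infty).$$
\end{theorem}

If $q$ is split, condition (1) says that $A_w$ has $q$-rank zero. Theorem \ref{thm:A} is a case of Theorem \ref{thm:main}, which allows any CM field. The conditions can be met in every dimension.

\begin{theorem}\label{thm:B}
For every imaginary quadratic field $F$ and every $n\geq 3$, there is a connected unitary Shimura variety for $F$ of dimension $n-1$ in which the geometrically simple abelian varieties satisfying the hypotheses of Theorem \ref{thm:A} are Zariski dense.
\end{theorem}

\subsection{Picard curves}
For $n=3$, condition (1) can be replaced by one that holds generically. Let $F=\BQ(\sqrt{-3})$, and for $b=(b_0,b_1,b_2)\in O_F^3$ let $J_b$ be the Jacobian of the curve
$$
y^3=x^4+b_2x^2+b_1x+b_0,
$$
when this curve is smooth. We order the triples $b$ by $\max_i|b_i|$.

\begin{theorem}\label{thm:C}
For a set of $b\in O_F^3$ of density one, there are infinitely many primes of $F$ at which the reduction of $J_b$ has an ordinary elliptic curve with $j=0$ as a geometric isogeny factor. For these $b$ we have $N_{J_b}(X)\gg_b\log\log\log X$.
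\end{theorem}

\subsection{Proof strategy}
As in \cite{Luo25}, a global relation among special divisors carries information from one prime to the others. Here one relation and its Hecke translates are enough.

Let $P$ be the point given by $A$. We choose a rational function $\Psi$ whose divisor is a combination of Hecke translates of $\CZ(m)$. For a Hecke operator $t$, consider
$$
u(t)=\frac{\Nm_{k/F}\Psi(tP)}{\ov{\Nm_{k/F}\Psi(tP)}}\in F^\times .
$$
Inert primes cancel in this quotient. Apart from a fixed finite set, only split exceptional primes occur in $u(t)$. Suppose that there are finitely many of them. Then all $u(t)$ lie in one finitely generated group.

We cannot compute the multiplicities at these unknown primes, and we use only their size. Let $T_1,\dots,T_N$ be Hecke operators at the first $N$ suitable inert primes. We prove three facts.
\begin{itemize}
\item The numbers $u(T_iT_j)$ have height $N^{O(1)}$.
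\item The matrix $(\ord_\fkp u(T_iT_j))$ is nonsingular. This comes from condition (2).
\item For $N=a^{O(1)}$, some nontrivial product $\prod_i(T_i\Psi)^{\epsilon_i}$ with $\epsilon_i\in\{0,\pm1\}$ is congruent to $1$ modulo $q^a$ on the \emph{whole} Hecke orbit of $P$. This comes from condition (1), which places the orbit in a compact subset of a $q$-adic open set where all $T_i\Psi$ are units.
\end{itemize}
Some product $\prod_iu(T_iT_j)^{\epsilon_i}$ therefore has infinite order, has height $a^{O(1)}$, and is congruent to $1$ modulo $q^a$. For large $a$ this contradicts Yu's bound for $q$-adic linear forms in logarithms \cite{Yu07}.

The use of such bounds to produce new prime factors is classical. So is the truncation of power series behind the third fact, which is in the spirit of Bombieri--Pila \cite{BP89}.

\subsection{Open problems}
We expect infinitely many split exceptional primes for every $A$ without extra endomorphisms, and our results fall short of this in two ways. First, we need an asymmetry between $\fkp$ and $\ov\fkp$. Our theorems say nothing about Jacobians of Picard curves defined over $\BQ$. Second, for $n\geq4$ the condition at $q$ is restrictive, and we do not obtain a density one statement. We also expect the bound for $N_A(X)$ to be far from the truth.

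\subsection{The structure of the paper}
Part \ref{part:local} contains two local lemmas. In Part \ref{part:global}, we state the main theorem in \S\ref{sec:models} and study the two given primes in \S\ref{sec:two}. In Part \ref{part:proof}, we prove the main theorem in \S\ref{sec:proof} and deduce Theorems \ref{thm:B} and \ref{thm:C} in \S\ref{sec:examples}.

\subsection{Notation and conventions}
We write $h$ for the absolute logarithmic Weil height. Analytic spaces are Berkovich spaces. The letter $C$ denotes a positive constant that depends only on the data fixed so far and may change from line to line.

\part{Local theory}\label{part:local}

\section{Lattices and analytic functions}

\subsection{Walks on self-dual lattices}
In this subsection, $F/F_0$ is an unramified quadratic extension of $p$-adic fields with uniformizer $\varpi$. Let $L$ be a self-dual hermitian lattice of rank $n\geq 3$. Two self-dual lattices $L',L''$ in $L\otimes F$ are \emph{neighbors} if $L'/(L'\cap L'')$ has length one. This relation is symmetric.

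Fix $x\in L$ of unit norm. Let $\nu(e)$ be the number of walks of length $e$ in the neighbor graph that start at $L$ and end at a lattice containing $x$.

\begin{lemma}\label{lem:walk}
The number $\nu(e)$ does not depend on $(L,x)$. We have $\nu(0)=1$ and $\nu(2)>\nu(1)^2$.
\end{lemma}

\begin{proof}
The lattice $L$ is the orthogonal sum of $O_Fx$ and a self-dual lattice of rank $n-1$. Self-dual lattices of a given rank are isometric, so all pairs $(L,O_Fx)$ are isometric. This proves the first assertion.

Consider the walks $L,L',L''$ with $x\in L''$. Those with $x\in L'$ number $\nu(1)^2$. Each neighbor $L'$ with $x\notin L'$ gives the further walk $L,L',L$, so it suffices to find one such $L'$. The isotropic vectors span $L/\varpi L$, and they lift to isotropic vectors of $L$. Choose an isotropic $y\in L$ such that $(x,y)$ is a unit. Then
$$L'=\{z\in L:(z,y)\in\varpi O_F\}+O_F\varpi^{-1}y$$
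is a neighbor of $L$ that does not contain $x$.
\end{proof}

\subsection{Analytic functions on compact sets}

\begin{lemma}\label{lem:entropy}
Let $X$ be a smooth variety over a finite extension $K$ of $\BQ_q$. Let $W\subset X^{\an}$ be open and let $\Sigma\subset W$ be compact. There is a constant $C$ with the following property. For every integer $a\geq2$, the analytic functions $f$ on $W$ with $|f|\leq1$ can be divided into at most $\exp(a^C)$ classes, such that $|f-f'|\leq|q|^a$ on $\Sigma$ whenever $f$ and $f'$ are in the same class.
\end{lemma}

\begin{proof}
Let $z\in\Sigma$, and choose an affine open $U\subset X$ with $z\in U^{\an}$. The set $W$ contains a neighborhood of $z$ given by strict upper and lower bounds on the absolute values of finitely many elements of $\CO(U)$. After shrinking $U$, we can turn the lower bounds into upper bounds on the inverses. We then add generators of $\CO(U)$, with large bounds.

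This gives a closed immersion $(g_1,\dots,g_e):U\to\mathbb{A}^e$, radii $r_i\in|K^\times|^{\BQ}$ and a number $\theta<1$ such that
$$
z\in V':=\{|g_i|<\theta r_i\}\subset V:=\{|g_i|\leq r_i\}\subset W.
$$
Finitely many of the open sets $V'$ cover $\Sigma$, so it suffices to treat one of them.

The affinoid $V$ is reduced. Its supremum norm is therefore equivalent to the quotient norm from the polydisc of radii $r_i$ \cite[6.2.4, Theorem 1]{BGR84}. Hence there is a constant $C_0$ such that every $f$ as above can be written on $V$ as
$$
f=\sum_{I\in\mathbb{N}^e}c_Ig^I,\qquad c_I\in K,\quad |c_I|r^I\leq C_0 .
$$
On $V'$, the terms with $|I|\geq Ca$ have absolute value at most $C_0\theta^{Ca}\leq|q|^a$. There are $O(a^e)$ other terms. We classify $f$ by their coefficients $c_I$ modulo the ball of radius $|q|^ar^{-I}$. Since $K$ has finite residue field, each coefficient has $\exp(O(a))$ possible classes. This gives $\exp(O(a^{e+1}))$ classes in total.
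\end{proof}

\part{Global theory}\label{part:global}

\section{Integral models and special divisors}\label{sec:models}

\subsection{The moduli scheme}
From now on, $F/F_0$ is a CM extension with CM type $\Phi$, we fix $\varphi_0\in\Phi$, and $n\geq3$. Let $k\subset\BC$ be a number field containing all conjugates of $F$. We view $F$ as a subfield of $k$ through $\varphi_0$. We fix two polarized abelian varieties over $k$ with $O_F$-actions on which the Rosati involutions are complex conjugation:
\begin{itemize}
\item $(A_0,\iota_0,\lambda_0)$, of dimension $[F_0:\BQ]$ and CM type $\Phi$;
\item $(A,\iota,\lambda)$, of dimension $n[F_0:\BQ]$, with signature $(n-1,1)$ at $\varphi_0$ and $(n,0)$ at the other elements of $\Phi$.
\end{itemize}
Let $\fkd$ be a positive even integer, divisible by the discriminant of $F$, by $\deg\lambda_0\cdot\deg\lambda$, and by the residue characteristics of the places of bad reduction. Our theorems are unaffected by a finite extension of $k$, so we assume that $A$ has a full level $4$ structure over $k$.

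Let $\CM$ be the moduli scheme over $O_k[1/\fkd]$ of triples $(A',\iota',\lambda')$ with full level $4$ structure that have the same dimension, Kottwitz signature condition and polarization degree as $A$. It is quasi-projective and smooth of relative dimension $n-1$ \cite[\S5]{Kot92}. Let $P\in\CM(O_k[1/\fkd])$ be the point given by $A$.

For a finite place $w\nmid\fkd$, let $O_w$ be the ring of integers of $k_w$ and let $\kappa_w$ be its residue field. By \cite[Theorem 7.2.4.1]{Lan13}, the scheme $\CM_{O_w}$ is open and dense in its minimal compactification $\CM^*_{O_w}$, which is normal, flat and projective over $O_w$. In our signature the boundary is finite over $O_w$, and it is empty if $F_0\neq\BQ$.

\subsection{Kudla--Rapoport divisors}
For a point $A'$ of $\CM$, the module $\Hom_{O_F}(A_0,A')$ carries the totally positive definite hermitian form $(x,y)=\lambda_0^{-1}y^\vee\lambda'x\in F$. For a totally positive $m\in F_0$, let $\CZ(m)\to\CM$ classify the homomorphisms $x$ with $(x,x)=m$. This morphism is finite and unramified, and \'etale locally it is a sum of Cartier divisors; see \cite[Proposition 2.9]{KR14}, \cite[Proposition 3.5]{KR11} and \cite[\S6.1]{Luo25}. We also write $\CZ(m)$ for the resulting Cartier divisor on $\CM$.

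For $w\nmid\fkd$, put $\Lambda_w=\Hom_{O_F}(A_{0,w},A_w)$, with geometric special fibers as before. We call $w$ \emph{exceptional} if $\Lambda_w\neq0$, and \emph{split} if the prime of $F$ below $w$ is different from its complex conjugate. We define $N_A(X)$ as in \S\ref{sec:main}.

Let $\breve O_w$ be the completed maximal unramified extension of $O_w$, with uniformizer $\varpi$. If the generic point of $P$ does not lie on $\CZ(m)$, then the intersection multiplicity of $P$ and $\CZ(m)$ at $w$ is
\begin{equation}\label{eq:int}
\Int_w(P,m)=\sum_{x\in\Lambda_w,\ (x,x)=m}\ell_w(x),
\end{equation}
where $\ell_w(x)\geq1$ is the largest $e$ such that $x$ lifts to $\breve O_w/\varpi^e$. For a prime $\fkp\nmid\fkd$ of $F$, put
$$
\Int_\fkp(P,m)=\sum_{w\mid\fkp}[\kappa_w:O_F/\fkp]\,\Int_w(P,m).
$$

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $m\in F_0$ be totally positive. Let $\fkq\nmid\fkd$ be a prime of $F_0$ satisfying one of the following conditions.
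\begin{itemize}
\item[(Q1)] For every $w\mid\fkq$, the groups $A_w[\fkq^\infty]$ and $A_{0,w}[\fkq^\infty]$ have no Newton slope in common.
\item[(Q2)] We have $F_0=\BQ$ and $n=3$, the prime $\fkq=(q)$ is inert in $F$, the integer $\ord_q m$ is odd, and $A_w$ is not supersingular for any $w\mid q$.
\end{itemize}
Let $\fkp\nmid\fkd$ be a prime of $F$ with $\fkp\neq\ov\fkp$ satisfying the following condition.
\begin{itemize}
\item[(P)] We have $\rk_{O_F}\Lambda_w\leq1$ for every $w\mid\fkp\ov\fkp$, and $\Int_\fkp(P,m)\neq\Int_{\ov\fkp}(P,m)$.
\end{itemize}
Then $N_A(X)\gg\log\log\log X$ as $X\to\infty$.
\end{theorem}

By Lemma \ref{lem:strata} below, $P$ does not meet $\CZ(m)$ above $\fkq$. Thus the multiplicities in (P) are finite. To deduce Theorem \ref{thm:A}, take $A_0=E$ and let $m$ be the norm of a nonzero vector in some $\Lambda_w$ with $w\mid\fkp$. Then $\Int_\fkp(P,m)>0=\Int_{\ov\fkp}(P,m)$.

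We keep the hypotheses of Theorem \ref{thm:main} until the end of \S\ref{sec:proof}. Let $p$ and $q$ be the rational primes below $\fkp$ and $\fkq$. Let $R$ be the ring obtained from $O_k$ by inverting all integers prime to $pq$.

\subsection{Hecke correspondences}
Let $\CR$ be the set of primes $\fkr\nmid pq\fkd$ of $F_0$ that are inert in $F$, at which $m$ is a unit, and at which the lattices $\Lambda_w$ with $w\mid\fkp\ov\fkp$ are all self-dual. It contains all but finitely many inert primes.

For $\fkr\in\CR$ and a geometric point $A'$ of $\CM_R$, the Tate modules give a self-dual hermitian lattice
$$L_\fkr(A')=\Hom_{O_F}(\mathrm{Ta}_\fkr A_0,\mathrm{Ta}_\fkr A')$$
of rank $n$. A neighbor of $L_\fkr(A')$ determines a point $A''$ of $\CM$ and an $O_F$-linear quasi-isogeny from $A'$ to $A''$. This quasi-isogeny is an isomorphism away from $\fkr$, and it respects the polarizations and level structures. We obtain a symmetric correspondence $T_\fkr$ on $\CM[1/\Nm\fkr]$, whose two projections $\pi_1,\pi_2$ are finite \'etale of degree at most $(\Nm\fkr)^C$.

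These correspondences commute. The polynomial ring $\BT=\BZ[T_\fkr:\fkr\in\CR]$ acts on cycles on $\CM_R$. It also acts multiplicatively on invertible rational functions, by $T_\fkr\Psi=\Nm_{\pi_1}\pi_2^*\Psi$. We have
$$
\dv(t\Psi)=t\dv\Psi,\qquad (t\Psi)(z)=\Psi(tz),
$$
where a function is evaluated on a zero-cycle multiplicatively. A subset $Y$ is \emph{Hecke stable} if $\pi_1^{-1}Y=\pi_2^{-1}Y$ for every $\fkr\in\CR$.

\begin{lemma}\label{lem:height}
Let $\Psi$ be a rational function on $\CM_k$. There is a constant $C$ such that $h(\Psi(P'))\leq C\log\Nm(\fkr\fkr')$ for all $\fkr,\fkr'\in\CR$ and all geometric points $P'$ of $T_\fkr T_{\fkr'}P$ at which $\Psi$ is regular.
\end{lemma}

\begin{proof}
On a finite \'etale cover of $\CM_k$, we can divide the universal abelian scheme by a maximal isotropic subgroup of the kernel of its polarization. This gives a quasi-finite morphism $f$ to the moduli space of principally polarized abelian varieties. Stratify the cover so that $f$ is finite from each stratum onto its image. It follows that $h(\Psi(P'))$ is bounded linearly in terms of a projective height of $f(P'')$, where $P''$ is any lift of $P'$.

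By \cite[\S\S3--4]{Fal83}, this projective height is bounded linearly in terms of the stable Faltings height, and an isogeny of degree $D$ changes the Faltings height by at most $\frac12\log D$. The abelian variety $f(P'')$ is related to $A$ by an isogeny of degree at most $\Nm(\fkr\fkr')^C$.
\end{proof}

\section{The two given primes}\label{sec:two}

\subsection{Intersection numbers at \texorpdfstring{$\fkp$}{p}}
For $w\mid\fkp\ov\fkp$ and $t\in\BT$, the cycle $tP$ is a combination of $\breve O_w$-points of $\CM$. We extend \eqref{eq:int} to such cycles by linearity and put
$$
\mu(t)=\Int_\fkp(tP,m)-\Int_{\ov\fkp}(tP,m).
$$
Condition (P) gives $\mu(1)\neq0$.

\begin{proposition}\label{prop:matrix}
Let $\fkr_1,\dots,\fkr_N\in\CR$ be distinct and write $T_i=T_{\fkr_i}$. There is a positive definite symmetric matrix $(H_{ij})$ such that
$$
\mu(t\,T_iT_j)=\mu(t)\,H_{ij}
$$
for every $t\in\BT$ that does not involve $T_1,\dots,T_N$.
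\end{proposition}

\begin{proof}
Fix $w\mid\fkp\ov\fkp$ and a monomial $t'=\prod_\fkr T_\fkr^{e_\fkr}$. The points $A'$ of $t'P$ correspond to families of walks $(\gamma_\fkr)_{\fkr\in\CR}$, where $\gamma_\fkr$ starts at $L_\fkr(A_w)$ and has length $e_\fkr$. The quasi-isogeny from $A$ to $A'$ identifies $\Hom_{O_F}(A_{0,w},A'_w)$ with a lattice in $\Lambda_w\otimes\BQ$. This lattice agrees with $\Lambda_w$ away from $\CR$. At $\fkr\in\CR$ it consists of the vectors in the last lattice of $\gamma_\fkr$. The quasi-isogeny is prime to $p$, so it preserves the numbers $\ell_w(x)$.

The lattice $\Lambda_w$ has rank at most one and is self-dual at each $\fkr\in\CR$. Hence a vector $x\in\Lambda_w\otimes\BQ$ of norm $m$ is automatically integral at each $\fkr\in\CR$. So the vectors that contribute for $A'$ are the $x\in\Lambda_w$ of norm $m$ that lie in the last lattice of every $\gamma_\fkr$.

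Summing over the walks and using Lemma \ref{lem:walk}, we get
$$
\Int_w(t'P,m)=\Int_w(P,m)\prod_\fkr\nu_\fkr(e_\fkr).
$$
The product does not depend on $w$, so $\mu(t')=\mu(1)\prod_\fkr\nu_\fkr(e_\fkr)$. The proposition follows with
$$
H_{ij}=c_ic_j+\delta_{ij}d_i,\qquad c_i=\nu_{\fkr_i}(1),\quad d_i=\nu_{\fkr_i}(2)-c_i^2>0 .\qedhere
$$
\end{proof}

\subsection{Newton strata at \texorpdfstring{$\fkq$}{q}}
For $w\mid\fkq$, let $S_w\subset\CM_{\kappa_w}$ be the reduced locally closed subscheme on which $A'[\fkq^\infty]$ has the same Newton polygon as $A_w[\fkq^\infty]$. It is Hecke stable.

\begin{lemma}\label{lem:strata}
The stratum $S_w$ is disjoint from $\CZ(m)$. Under \textup{(Q1)}, its closure in $\CM_{\kappa_w}$ is proper. Under \textup{(Q2)}, it is open and its complement in $\CM_{\kappa_w}$ is proper.
\end{lemma}

\begin{proof}
We first suppose that $F_0=\BQ$ and that $q$ is inert, and describe a geometric point $A'$ of positive $q$-rank. Write $A'[q^\infty]=X^{\text{\'et}}\times X^0\times X^{\mathrm{mult}}$. The group $X^{\mathrm{mult}}$ has signature $(j,j)$ with $j\geq1$, because its character module is free over $O_F\otimes\BZ_q$. Hence $j=1$, and $X^0$ has height $2(n-2)$ and signature $(n-2,0)$. The Dieudonn\'e module $D$ of $X^0$ then satisfies $V^2D=qD$. So $X^0$ is nonzero and isoclinic of slope $1/2$.

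Assume (Q1). A homomorphism $A_0\to A'$ of norm $m$ has finite kernel, so it forces a common slope. This proves disjointness. If $F_0\neq\BQ$, then $\CM_{\kappa_w}$ is proper. If $F_0=\BQ$, then $S_w$ lies in the locus of $q$-rank zero. For split $q$ this holds because $A_{0,w}$ is ordinary, and for inert $q$ it follows from the first paragraph. That locus is closed and proper \cite[Theorem 1.1]{Oor74}.

Assume (Q2). The part of $A'[q^\infty]$ with slopes $<1/2$ has even height, and this height is at most $3$. So that part is either zero or \'etale of height $2$. Thus $S_w$ is the locus of positive $q$-rank, and its complement is proper.

At a point of $S_w$, both $X^0$ and $A_{0,w}[q^\infty]$ are Lubin--Tate groups for $O_F\otimes\BZ_q$, so they are isomorphic. Both are principally polarized. Hence $\Hom_{O_F}(A_{0,w}[q^\infty],A'[q^\infty])$ is a self-dual hermitian lattice of rank one. Its nonzero norms have even valuation, so it does not represent $m$.
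\end{proof}

\begin{proposition}\label{prop:tube}
Let $w\mid\fkq$. Let $\Psi$ be a rational function on $\CM_R$ with divisor in $\BT\cdot\CZ(m)$, and suppose that $\Psi$ restricts to $1$ on $S_w$. Then there are a Hecke stable open set $W_w\subset\CM_{k_w}^{\an}$ and a compact set $\Sigma_w\subset W_w$ such that:
\begin{enumerate}
\item $\Psi$ is analytic on $W_w$, with $|\Psi|=1$ there;
\item $\Sigma_w$ contains the support of $tP$ for every $t\in\BT$.
\end{enumerate}
\end{proposition}

\begin{proof}
The restriction of $\Psi$ to $S_w$ makes sense, because $S_w$ is Hecke stable and disjoint from $\CZ(m)$. We define closed subschemes $B\subset Y$ of the special fiber of $\CM^*=\CM^*_{O_w}$.
\begin{itemize}
\item Under (Q1), $Y$ is the reduced closure of $S_w$, and $B=Y\setminus S_w$.
\item Under (Q2), $Y$ is the whole special fiber, and $B=\CM_{\kappa_w}\setminus S_w$.
\end{itemize}
We give $B$ its reduced structure. By Lemma \ref{lem:strata}, $B$ is closed in $\CM^*$, and under (Q1) the scheme $Y$ does not meet the boundary.

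\emph{Step 1: $\Psi$ is regular with value $1$ at every point of $Y\setminus B$.} Only the boundary points in case (Q2) need an argument. The boundary has codimension $2$. So each component $D$ of the divisor of $\Psi$ on $\CM^*$ is the closure of a component of the divisor on $\CM_{O_w}$. Every irreducible component of $D_{\kappa_w}$ has dimension at least $1$, and the boundary of the special fiber is finite. Thus $D_{\kappa_w}$ is the closure of $D_{\kappa_w}\cap\CM$, which lies in $B$. By normality, $\Psi$ is a unit at the boundary points of the special fiber. These points lie in the closure of $S_w$, so the value of $\Psi$ there is $1$.

\emph{Step 2: two invariant functions.} Let $X^*$ be the analytification of the generic fiber of $\CM^*$. It is compact. For $z\in X^*$, let $d_Y(z)$ be the maximum of $|g(z)|$ over generators $g$ of the ideal of $Y$ in $\CM^*$ at the specialization of $z$. Define $d_B$ in the same way. These are continuous functions $X^*\to[0,1]$, and each is $<1$ exactly on the points that specialize into the corresponding subscheme.

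Both functions have the same pullback under $\pi_1$ and $\pi_2$. Indeed, $d_Y$ is constant under (Q2). In the remaining cases the subscheme is reduced, Hecke stable and contained in $\CM_{O_w}$. The correspondences are finite \'etale over $\CM_{O_w}$, so they preserve the locus of good reduction, and the two pullbacks of the ideal agree.

\emph{Step 3: the sets $W_w$ and $\Sigma_w$.} Put $d=(d_Y,d_B)$ and $I=[0,|\varpi|]\times\{1\}$. Let $\Omega\subset X^*$ be the open set where $\Psi$ is regular and $|\Psi-1|<1$. By Step 1, the compact set $d(X^*\setminus\Omega)$ is disjoint from $I$. Define
\begin{align*}
W_w&=\{z\in\CM^{\an}_{k_w}: d(z)\notin d(X^*\setminus\Omega)\},\\
\Sigma_w&=\{z\in\CM^{\an}_{k_w}: z\text{ specializes into }\CM_{\kappa_w}\text{ and }d(z)\in I\}.
\end{align*}
The set $W_w$ is open and contained in $\Omega$, and it is Hecke stable by Step 2. The locus of good reduction is a finite union of affinoids, so $\Sigma_w$ is compact. It lies in $W_w$. Finally, the points of $tP$ are $\breve O_w$-points with reduction in $S_w$, so they lie in $\Sigma_w$.
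\end{proof}

\part{Proof of the main theorems}\label{part:proof}

\section{Values of one function on a Hecke orbit}\label{sec:proof}

\subsection{The auxiliary function}
We use two finiteness theorems. The divisor class group of a regular scheme of finite type over $\BZ$ is finitely generated \cite{Kah06}. The unit group of a reduced scheme of finite type over $\BZ$ is finitely generated \cite{Sam66}.

\begin{proposition}\label{prop:aux}
There are $t_0\in\BT$ and a rational function $\Psi$ on $\CM_R$ such that
$$
\dv\Psi=t_0\CZ(m),\qquad \Psi|_{S_w}=1\ \text{ for all }w\mid\fkq,\qquad \mu(t_0)\neq0 .
$$
\end{proposition}

\begin{proof}
The group $\Pic(\CM_R)$ is a quotient of $\Pic(\CM)$, so it is finitely generated. The elements $t\in\bigoplus_{\fkr\in\CR}\BZ T_\fkr$ for which $t\CZ(m)$ is principal therefore form a free abelian group $G$ of infinite rank. Choose a homomorphism $t\mapsto\Psi_t$ on $G$ with $\dv\Psi_t=t\CZ(m)$.

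Restriction maps $G$ to the finitely generated group $\prod_{w\mid\fkq}\CO(S_w)^\times$. Let $t=\sum_ib_iT_{\fkr_i}$ be a nonzero element of the kernel. Since $\mu(1)\neq0$, Proposition \ref{prop:matrix} gives an index $j$ with $\mu(tT_{\fkr_j})\neq0$. Take $t_0=tT_{\fkr_j}$ and $\Psi=T_{\fkr_j}\Psi_t$. This function restricts to $1$ on $S_w$ because $S_w$ is Hecke stable.
\end{proof}

We fix $t_0$ and $\Psi$. For $t\in\BT$, the zero-cycle $tP$ is defined over $k$, and it avoids the divisor of $\Psi$ by Proposition \ref{prop:tube}. We obtain a group homomorphism
$$
u:\BT\to F^\times,\qquad u(t)=\frac{\Nm_{k/F}\Psi(tP)}{\ov{\Nm_{k/F}\Psi(tP)}} .
$$
Choose a multiple $\fkd'$ of $\fkd$ such that the correspondence $t_0$ is defined on $\CM[1/\fkd']$ and the identity $\dv\Psi=t_0\CZ(m)$ holds there. Let $\CP$ be the set of rational primes that divide $\fkd'$ or lie below a split exceptional place.

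\begin{lemma}\label{lem:u}
For $t\in\BT$ and $\fkr,\fkr'\in\CR$, the following hold.
\begin{enumerate}
\item Every prime $\fkl$ of $F$ with $\ord_\fkl u(t)\neq0$ lies above an element of $\CP$.
\item $\ord_\fkp u(t)=\mu(t_0t)$.
\item $h(u(T_\fkr T_{\fkr'}))\leq\Nm(\fkr\fkr')^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\fkl=\ov\fkl$, then $\ord_\fkl u(t)=0$ by definition. Suppose that $\fkl\neq\ov\fkl$ does not lie above an element of $\CP$, and let $w\mid\fkl\ov\fkl$. Then $\Lambda_w=0$. Each point $A'$ of $tP$ is $O_F$-linearly isogenous to $A$. It therefore extends to an integral point of $\CM$ over $\ov{k_w}$, and its reduction receives no nonzero $O_F$-linear homomorphism from $A_{0,w}$. This reduction does not lie on the support of $t_0\CZ(m)$, so $\Psi(A')$ is a unit. Hence $\ord_w\Psi(tP)=0$.

(2) For $w\mid\fkp\ov\fkp$, the integer $\ord_w\Psi(tP)$ is the intersection multiplicity of $tP$ with $t_0\CZ(m)$. By the projection formula it equals $\Int_w(t_0tP,m)$. Now take norms to $F$.

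(3) The cycle $T_\fkr T_{\fkr'}P$ has degree at most $\Nm(\fkr\fkr')^C$. Apply Lemma \ref{lem:height} to each of its points.
\end{proof}

\subsection{A congruence on the whole orbit}
Fix a prime $\fkQ$ of $F$ above $\fkq$.

\begin{proposition}\label{prop:cong}
There is an integer $C_1\geq1$ with the following property. Let $a\geq2$ be an integer, put $N=a^{C_1}$, and let $\fkr_1,\dots,\fkr_N\in\CR$ be distinct. Then there is a nonzero vector $(\epsilon_i)\in\{0,\pm1\}^N$ such that
$$
\prod_{i=1}^Nu(T_{\fkr_i}t)^{\epsilon_i}\equiv1\pmod{\fkQ^a}\qquad\text{for all }t\in\BT .
$$
\end{proposition}

\begin{proof}
For $w\mid\fkq$, take $\Sigma_w\subset W_w$ from Proposition \ref{prop:tube}. For a subset $J\subset\{1,\dots,N\}$, put $\Psi_J=\prod_{i\in J}T_{\fkr_i}\Psi$. Since $W_w$ is Hecke stable, $\Psi_J$ is analytic with $|\Psi_J|=1$ on $W_w$.

Apply Lemma \ref{lem:entropy} at each of the finitely many $w\mid\fkq$. This divides the $2^N$ subsets into at most $\exp(a^C)$ classes. If $C_1$ is large enough, two distinct subsets $J,J'$ fall in the same class. The quotient $f=\Psi_J/\Psi_{J'}$ then satisfies $|f-1|\leq|q|^a$ on every $\Sigma_w$.

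Write $f=\prod_i(T_{\fkr_i}\Psi)^{\epsilon_i}$. The cycle $tP$ is supported in $\Sigma_w$. Hence the element
$$f(tP)=\prod_i\Psi(T_{\fkr_i}tP)^{\epsilon_i}\in k^\times$$
is congruent to $1$ modulo $q^a$ at every $w\mid\fkq$. Its norm to $F$ is then congruent to $1$ modulo $q^a$ at both $\fkQ$ and $\ov\fkQ$. Dividing this norm by its conjugate gives the result.
\end{proof}

\subsection{Linear forms in logarithms}
The following is a weak form of the bound in \cite{Yu07}.

\begin{theorem}[Yu]\label{thm:yu}
There is a constant $C=C(F,\fkQ)$ with the following property. Let $\gamma_1,\dots,\gamma_e\in F^\times$, and let $b_1,\dots,b_e$ be integers of absolute value at most $B$, where $B\geq3$. If $\prod_i\gamma_i^{b_i}\neq1$, then
$$
\ord_\fkQ\Bigl(\prod_i\gamma_i^{b_i}-1\Bigr)\leq C^e\prod_i\max(1,h(\gamma_i))\cdot\log B .
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: an element close to $1$.} Let $a\geq2$ and $N=a^{C_1}$. Let $\fkr_1,\dots,\fkr_N$ be primes of smallest norm in $\CR$ that do not occur in $t_0$, and write $T_i=T_{\fkr_i}$. By Chebotarev's theorem, $\Nm\fkr_i\leq a^C$.

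Take $(\epsilon_i)$ from Proposition \ref{prop:cong}, and put $v_j=\prod_iu(T_iT_j)^{\epsilon_i}$. By Lemma \ref{lem:u}(2) and Proposition \ref{prop:matrix},
$$
\ord_\fkp v_j=\mu(t_0)\sum_i\epsilon_iH_{ij}.
$$
The matrix $H$ is nonsingular and $\mu(t_0)\neq0$, so this valuation is nonzero for some $j$. For such a $j$, the element $v=v_j$ is not a root of unity, and
\begin{equation}\label{eq:v}
v\ov v=1,\qquad h(v)\leq a^C,\qquad v\equiv1\pmod{\fkQ^a}.
\end{equation}
By Lemma \ref{lem:u}(1), all primes that occur in $v$ lie above elements of $\CP$.

\emph{Step 2: a new prime.} Let $p_1<\dots<p_s$ be the $s$ smallest elements of $\CP$, where $s\geq1$. Let $h_F$ be the class number of $F$, and let $w_F$ be the number of roots of unity in $F$. For each prime $\fkl$ of $F$ above some $p_i$, choose a generator $\beta_\fkl$ of $\fkl^{h_F}$ and put $\gamma_\fkl=\beta_\fkl/\ov{\beta_\fkl}$. All archimedean absolute values of $\gamma_\fkl$ equal $1$, so $h(\gamma_\fkl)\leq C\log p_i$.

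Suppose that only these primes $\fkl$ occur in $v$. For a unit $\eta$ of $O_F$, the quotient $\eta/\ov\eta$ is a root of unity. Since $v^2=v/\ov v$, we get
$$
1\neq v^{2h_Fw_F}=\prod_\fkl\gamma_\fkl^{\,w_F\ord_\fkl v}.
$$
By \eqref{eq:v}, the exponents are at most $a^C$ in absolute value, and the product is congruent to $1$ modulo $\fkQ^a$. Theorem \ref{thm:yu} gives
$$
a\leq\Pi_s\log a,\qquad\text{where}\quad \Pi_s=\prod_{i=1}^s(C_2\log p_i)^{[F:\BQ]}
$$
and $C_2\geq3$ is independent of $a$ and $s$. This inequality fails for $a=\lceil\Pi_s^2\rceil$, because $\log a<\sqrt a$.

For this value of $a$, some prime that occurs in $v$ lies above none of $p_1,\dots,p_s$. Hence $\CP$ has a next element $p_{s+1}$, and
$$
\log p_{s+1}\leq[F:\BQ]\,h(v)\leq\Pi_s^{\,C}.
$$

\emph{Step 3: counting.} The set $\CP$ contains $2$, so Step 2 shows that it is infinite and that $\Pi_{s+1}\leq\Pi_s^{\,C}$. By induction, $\log\log p_s\leq\log\Pi_s\leq C^s$. Thus $\CP$ has $\gg\log\log\log X$ elements up to $X$. Only finitely many of them divide $\fkd'$.
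\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Every dimension}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose distinct odd primes $p$ and $q$ that split in $F$. For $r\geq2$, choose a totally real field $F_r$ of degree $r$ in which $p$ and $q$ are inert. Let $B_r$ be an abelian variety over $\ov\BQ$ with complex multiplication by the ring of integers of $FF_r$ and with $F$-signature $(r-1,1)$. We give it a compatible polarization of degree prime to $pq$.

By the Shimura--Taniyama formula, the slopes of $B_r$ at every place above $pq$ are $1/r$ and $(r-1)/r$. The curve $E$ is ordinary at these places. So $B_n$ has no slope in common with $E$ there, while $E\times B_{n-1}$ has $\rho=1$.

The hermitian spaces $\Hom_F(H_1(E,\BQ),H_1(-,\BQ))$ of $B_n$ and of $E\times B_{n-1}$ both have signature $(n-1,1)$. Multiply the polarization on the factor $E$ by a positive integer so that their determinants agree modulo norms. The two spaces are then isometric. Let $M$ be the geometric connected component through $B_n$ of the moduli scheme of \S\ref{sec:models}. By complex uniformization, $M$ contains a point $B'$ that is $O_F$-linearly isogenous to $E\times B_{n-1}$.

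Choose a number field $k_0\supset F$ over which $M$, $E$, $B_n$ and $B'$ are defined and the three abelian varieties have good reduction. Write $p=\fkp\ov\fkp$. For a place $v\mid q\ov\fkp$ of $k_0$, let $\Omega_v\subset M(k_{0,v})$ be the residue disc of $B_n$. For $v\mid\fkp$, let $\Omega_v$ be the residue disc of $B'$.

Let $M'\subset M$ be any nonempty Zariski open subset. It is smooth and geometrically connected, and it meets each open set $\Omega_v$. By Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{MB89}, there are a finite extension $k/k_0$ in which all these $v$ split completely and a point of $M'(k)$ that lies in $\Omega_v$ at every place above $v$.

The corresponding abelian variety $A$ satisfies the hypotheses of Theorem \ref{thm:A}. Its reduction above $q$ has slopes $1/n$ and $(n-1)/n$, each with multiplicity $n$. Since $n\geq3$, this Newton polygon is not a sum of two nonzero symmetric Newton polygons. So $A$ is geometrically simple.
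\end{proof}

\subsection{Picard curves}
Let $F=\BQ(\sqrt{-3})$ and let $E$ be the curve $y^2=x^3+1$. Let $U\subset\mathbb{A}^3_{O_F[1/6]}$ be the locus where the quartic has nonzero discriminant. The Jacobians $J_b$ form a principally polarized abelian scheme over $U$, and we normalize its $O_F$-action to have signature $(2,1)$.

The hermitian lattice $L=\Hom_{O_F}(H_1(E,\BZ),H_1(J_b,\BZ))$ is isometric to $\mathrm{diag}(1,1,-1)$, and the period map from $U_\BC$ to the Picard modular surface of $L$ is dominant \cite{Hol86}. The lattice $L$ represents every odd prime $q$.

For distinct inert primes $q$ and $q'$, the curves $\CZ(q)_\BC$ and $\CZ(q')_\BC$ have no common component, because $q/q'$ is not a norm from $F$. Hence, for all large inert $q$, the image of $U_\BC$ contains a dense open subset of a component of $\CZ(q)_\BC$. For such $q$, choose an irreducible component of the pullback of $\CZ(q)$ to $U$ that dominates this curve, and let $Y_q$ be a smooth dense open subset of it. Then $Y_q$ is a geometrically connected surface over a number field, quasi-finite over $U$. It carries a homomorphism $x:E\to J$ of norm $q$.

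\begin{lemma}\label{lem:count}
Let $(Y,e)$ be $(U_F,0)$ or $(Y_q,1)$, and let $k_1\supset F$ be a number field of definition of $Y$. There is $c>0$ such that, for all but finitely many places $v$ of $k_1$, at least $c(\Nm v)^{\dim Y}$ points $y\in Y(\kappa_v)$ satisfy
$$\rk_{O_F}\Hom_{O_F}(E_{\ov\kappa_v},J_{y,\ov\kappa_v})=e.$$
\end{lemma}

\begin{proof}
Put $L_0=L$ if $e=0$, and $L_0=x^\perp$ if $e=1$. The variety $Y$ dominates the ball quotient of $L_0$, so its topological monodromy group contains a subgroup of finite index in $\mathrm{SU}(L_0)$. Let $\ell=\fkl\ov\fkl$ be a large split prime. By strong approximation, the geometric monodromy group of the \'etale local system $L/\fkl L$ contains $\mathrm{SL}(L_0/\fkl L_0)$. If $e=1$, the arithmetic monodromy group fixes $x$ and preserves $L_0/\fkl L_0$.

Let $n_0$ be a positive integer divisible by the orders of all torsion elements of $\mathrm{GL}_3(F)$. At a point $y$, Frobenius acts with finite order on the lattice of geometric homomorphisms, and this lattice modulo $\fkl$ embeds in $L/\fkl L$. Its rank is therefore at least $e$ and at most $\dim\ker(\mathrm{Frob}_y^{n_0}-1)$ on $L/\fkl L$.

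Since $L_0$ has rank at least $2$ and $\ell$ is large, every coset of $\mathrm{SL}(L_0/\fkl L_0)$ in $\mathrm{GL}(L_0/\fkl L_0)$ contains a diagonal matrix with no $n_0$-th root of unity among its eigenvalues. So every coset of the geometric monodromy group in the arithmetic one contains an element $g$ with $\dim\ker(g^{n_0}-1)=e$. By the Chebotarev theorem over finite fields, in the uniform form that follows from the Lang--Weil bounds, a proportion of $Y(\kappa_v)$ bounded away from zero has Frobenius conjugate to such an element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Call an inert prime $q\geq5$ \emph{good} for $b$ if the curve is smooth modulo $q$ and its Jacobian is not supersingular there. A supersingular Jacobian has $\rho=3$ by Tate's theorem. By Lemma \ref{lem:count} with $e=0$, each large inert prime is therefore good for a proportion at least $c$ of the classes modulo $q$. By the Chinese remainder theorem, for every $\varepsilon>0$ there is a finite set $Q$ of large inert primes such that the $b$ with no good prime in $Q$ have density less than $\varepsilon$.

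Fix $q\in Q$. Let $p=\fkp\ov\fkp$ be a large prime that splits completely in a field of definition of $Y_q$. Consider the following conditions on $b$ modulo $p$:
\begin{itemize}
\item the curve is smooth modulo $\fkp$, and $\Lambda_\fkp$ has rank one and represents $q$;
\item the curve is smooth modulo $\ov\fkp$, and $\Lambda_{\ov\fkp}=0$.
\end{itemize}
The fibers of $Y_q\to U$ have bounded size. By Lemma \ref{lem:count}, both conditions hold for a proportion at least $c_q/p$ of the classes modulo $p$, with $c_q>0$. The sum of $1/p$ over these primes diverges. By the Chinese remainder theorem again, the $b$ for which no such $p$ works have density zero.

Outside a set of upper density at most $\varepsilon$, each $b$ thus has a good prime $q\in Q$ and a prime $p$ as above. Conditions (Q2) and (P) of Theorem \ref{thm:main} then hold with $m=q$. As $\varepsilon$ is arbitrary, the theorem follows.
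\end{proof}

\end{document}
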